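\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Hess}{\mathcal{H}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[The volcano transition]{The volcano transition for randomly
  coupled oscillators with weak noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We consider the Kuramoto model with symmetric Gaussian couplings of
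  strength $J$. In 1992 Daido observed numerically that, as $J$ grows,
  the peak of the distribution of local fields turns into a crater. We
  prove that this change of shape occurs in the presence of
  arbitrarily weak noise. For small $J$ the time-averaged distribution
  is close to a Gaussian, also without noise. For large $J$ it gives
  vanishing mass to a fixed disc around the origin, and here the noise
  strength may be as small as $\exp(-J^{c})$. Both results cover
  Gaussian and Lorentzian frequencies, hold for all initial states and
  are uniform over arbitrarily long times. The noiseless case at large
  $J$ remains open.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview}
Phase oscillators with random attractive and repulsive couplings are
the analogue of a spin glass in the theory of synchronisation. The
basic model is due to Daido \cite{daido1992}. With a noise term
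included, it reads
\begin{equation}
  \label{eq:model}
  \dd\theta_j = \Big[\omega_j + J\sum_{k=1}^N G_{jk}
  \sin(\theta_k-\theta_j)\Big]\dd t + \sqrt{2D}\,\dd W_j,
  \qquad j=1,\dots,N.
\end{equation}
The frequencies $\omega_j$ are independent with law $g$, and $W$ is a
standard Brownian motion in $\R^N$. The matrix $G$ is symmetric, and
its entries $G_{jk}$, $j\le k$, are independent centred Gaussians of
variance $(1+\delta_{jk})/N$. The three objects $\omega,W,G$ are
independent. Daido took $g$ Gaussian and $D=0$.

Because the couplings have both signs, the usual order parameter does
not detect synchronisation. One studies instead the local fields
\begin{equation*}
  h_j = \sum_{k=1}^N G_{jk}z_k \in \C, \qquad z_k=e^{i\theta_k}.
\end{equation*}
The diagonal of $G$ does not enter \eqref{eq:model} and changes the
fields by $o(1)$. Daido recorded the fields along a trajectory and
plotted their density in the plane. For small $J$ it has its maximum
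at the origin. For $J$ above about $1.3$ standard deviations of $g$
the maximum moves to a ring, and the graph looks like a volcano. He
proposed that this marks the onset of an oscillator glass, which led
to a long debate \cite{stiller1998,daido2000,leon2025}.

Ottino-L\"offler and Strogatz \cite{ottino2018} found a volcano
transition in a solvable variant with couplings of low rank, see also
\cite{pazo2023}. Their method does not reach the full-rank case. For
that case Pr\"user, Rosmej and Engel \cite{pruser2024} derived an
effective equation for one oscillator by the cavity method. From an
approximate solution and from simulations they explained the crater by
the reaction of the network on each oscillator. Asymmetric couplings
are treated in the same way in \cite{pruser2024b}, and a spherical
version with noise is solved in \cite{ikeda2026}. We know of no proof
that the volcano appears in \eqref{eq:model}.

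Here we prove that it does, for every $D>0$. The coupling that we need
grows only like a power of $\log(1/D)$. The result therefore includes
the regime where the noise is negligible compared with the spread of
the frequencies, so that the system is far from thermal equilibrium.
We work directly with the finite system, and time may tend to infinity
before $N$ does.

Three questions are left open. At strong coupling we do not treat
$D=0$, which is Daido's original case. We show that the two shapes
occur for small and for large $J$, but not that a single threshold
separates them. Finally, we make no claim about a glass phase.

\subsection{Strategy and detailed results}
We write $\|x\|^2=N^{-1}\sum_j|x_j|^2$ and
$\|x\|_1=N^{-1}\sum_j|x_j|$ for vectors, $\tr=N^{-1}\Tr$ for
$N\times N$ matrices, and $|\cdot|_F$ for the usual Frobenius norm. An
event holds \emph{with high probability} if its probability with
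respect to $(G,\omega)$ tends to one as $N\to\infty$. Averages over
the noise alone are denoted by $\E_W$ and $\Prob_W$.

For a solution of \eqref{eq:model} with initial state $\theta^0$, the
quantity measured in simulations is
\begin{equation*}
  \nu_T = \frac1T\int_0^T \frac1N\sum_{j=1}^N \delta_{h_j(t)}\,\dd t.
\end{equation*}
Let $\gamma$ be the law on $\C$ with density $\pi^{-1}e^{-|h|^2}$. Let
$d(\nu,\gamma)$ be the supremum of $|\nu(f)-\gamma(f)|$ over all
$1$-Lipschitz functions $f:\C\to[-1,1]$. Our first result describes
weak coupling.

\begin{thm}
  \label{thm:weak}
  Suppose that $g$ has no atoms, and let $\epsilon>0$. There exist
  $J_->0$ and $T_0<\infty$ such that for each $J\in[0,J_-]$ and
  $D\ge0$, with high probability,
  \begin{equation*}
    \sup_{\theta^0}\ \sup_{T\ge T_0}\ \E_W\, d(\nu_T,\gamma)\le\epsilon.
  \end{equation*}
\end{thm}

The main result is the formation of the crater.

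\begin{thm}
  \label{thm:strong}
  Suppose that $\int|\omega|^\alpha g(\dd\omega)<\infty$ for some
  $\alpha\in(0,1]$, and let $\epsilon>0$. There exists $J_+<\infty$
  such that, with high probability, for all $J$ and $D$ with
  \begin{equation}
    \label{eq:range}
    J\ge J_+,\qquad \exp(-J^{\alpha/20})\le D\le J/J_+,
  \end{equation}
  we have
  \begin{equation*}
    \sup_{\theta^0}\ \sup_{T\ge1}\
    \E_W\,\nu_T(\{|h|\le 0.03\})\le\epsilon.
  \end{equation*}
\end{thm}

The constants $0.03$ and $20$ are not optimised. The initial state may
depend on $G$ and $\omega$. In particular, integrating over $\theta^0$
gives the same conclusions for the law of the fields under any
invariant measure.

The transition is detected numerically in the radial histogram. For a
bin width $b>0$ its heights are
\begin{equation*}
  p_k=\frac{\nu_T(\{kb\le|h|<(k+1)b\})}{\pi b^2(2k+1)},
  \qquad k=0,1,2,\dots
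\end{equation*}

\begin{cor}
  \label{cor:volcano}
  Let $g$ satisfy the assumptions of both theorems, as the Gaussian
  and the Lorentzian law do. Fix $b\in(0,0.03]$ and
  $\epsilon\in(0,1)$. There exist $J_-,T_0,C>0$ such that for each
  $J\ge0$ and $D\in(0,1]$ the following holds with high probability.
  For every $\theta^0$ and $T\ge T_0$, with $\Prob_W$-probability at
  least $1-\epsilon$,
  \begin{enumerate}
  \item if $J\le J_-$, then $p_0>p_k$ for all $k\ge1$;
  \item if $J\ge C+(\log(1/D))^{20/\alpha}$, then
    $p_0\le\epsilon\max_kp_k$.
  \end{enumerate}
\end{cor}

Theorem~\ref{thm:weak} comes from phase mixing. In a long time window
the free rotation carries any state through many almost orthogonal
vectors. Averaging over the window makes Gaussian concentration strong
enough for a union bound over all states.

For Theorem~\ref{thm:strong} we view \eqref{eq:model} as a driven
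gradient flow for the energy of the mean-field XY spin glass,
\begin{equation*}
  H(\theta)=-\frac12\sum_{j,k}G_{jk}\cos(\theta_j-\theta_k).
\end{equation*}
Split each field into a radial and a tangential part by
$\bar z_jh_j=\mu_j+iF_j$. Then $F=-\nabla H$, the drift in
\eqref{eq:model} is $\omega+JF$, and the Hessian of $H$ is
\begin{equation*}
  \Hess=\diag(\mu)-M,\qquad M_{jk}=G_{jk}\cos(\theta_j-\theta_k).
\end{equation*}
We call $\theta$ a \emph{$\delta$-saddle} if $\Hess(\theta)$ has at
least $\delta N$ eigenvalues in $(-\infty,-\delta]$.

An energy estimate shows that for large $J$ the force $F$ is small
most of the time. This does not yet produce a crater. For example,
$\theta=0$ is a critical point at which the fields are real Gaussians.
The crater is a consequence of stability.

\begin{prop}
  \label{prop:gap}
  For every $\epsilon>0$ there exists $\delta\in(0,1)$ such that the
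  following holds with high probability. If $\|F(\theta)\|_1\le\delta$
  and $\theta$ is not a $\delta$-saddle, then $\mu_j\le0.03$ for at
  most $\epsilon N$ indices $j$.
\end{prop}

A gap in the local fields at minima of vector spin glasses was
predicted by Bray and Moore \cite{bray1981}. We need it for all
approximate minima at once, because we have no information on which of
them the dynamics visits.

It remains to show that the system does not linger near saddles.
Measuring time in units of $1/J$ turns \eqref{eq:model} into
\begin{equation}
  \label{eq:rescaled}
  \dd\theta=\big[\omega/J+F(\theta)\big]\dd t+\sigma\,\dd W,
  \qquad \sigma^2=2D/J.
\end{equation}
For a solution of \eqref{eq:rescaled} and a window length $\tau$
define the displacements
\begin{equation*}
  u_j(t)=\sup_{0\le s\le\tau}|z_j(t+s)-z_j(t)|.
\end{equation*}

\begin{prop}
  \label{prop:escape}
  For every $\delta\in(0,1)$ there exists $\sigma_0>0$ with the
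  following property. Let $0<\sigma\le\sigma_0$ and
  $\tau=\delta^{-1}\log(1/\sigma^2)$. Let $G$ be any symmetric matrix
  with $\|G\|_\op\le3$, let $\omega/J\in\R^N$ be arbitrary, and let
  the initial state be a $\delta$-saddle. Then
  \begin{equation*}
    \Prob_W\big(\|u(0)\|\le\tau^{-7}\big)\le e^{-N}.
  \end{equation*}
\end{prop}

The closest earlier result is due to Sellke \cite{sellke2024}, who
showed that low-temperature Langevin dynamics for spherical spin
glasses reaches the energy of approximate local optima in a time
independent of $N$. His argument uses uniform bounds on the first
three derivatives of the energy and an energy gain of the order of the
temperature. Here $\Hess$ is not bounded in operator norm uniformly in
$N$, and the driving term $\omega/J$ may be far larger than the noise.

Following an idea from non-convex optimisation \cite{jin2017}, we
compare two trajectories which both stay near the saddle. The new
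difficulty is that a small set of oscillators, depending on the
trajectory, moves by a large amount and could cancel the instability.
We show that finitely many samples of their phases determine their
influence, in the spirit of determining nodes for dissipative
equations \cite{foias1984}. These samples carry too little information
to control $\delta N$ unstable directions.

\begin{remark}
  \label{rem:noiseless}
  Only Proposition~\ref{prop:escape} needs $D>0$. Without noise the
  proof still shows that, for large $J$, the crater can fail only if
  the trajectory spends a positive fraction of its time at
  $\delta$-saddles. This does happen for special data, such as
  $\theta^0=0$ with identical frequencies. We have not been able to
  exclude it for random initial phases.
\end{remark}

Section~\ref{sec:matrix} collects estimates for $G$ that are uniform
over all states, and Section~\ref{sec:weak} proves
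Theorem~\ref{thm:weak}. The two propositions are proved in
Sections~\ref{sec:gap} and~\ref{sec:escape}. In
Section~\ref{sec:crater} we combine them to obtain
Theorem~\ref{thm:strong} and Corollary~\ref{cor:volcano}.

\section{Uniform estimates for the coupling matrix}
\label{sec:matrix}

We use the following standard facts \cite{agz2010}. The norm
$\|G\|_\op$ tends to $2$ in probability and has bounded moments. If
$\Phi$ is $L$-Lipschitz for $|\cdot|_F$, then
\begin{equation}
  \label{eq:concentration}
  \Prob\big(|\Phi(G)-\E\Phi(G)|>s\big)\le2\exp\big(-Ns^2/(4L^2)\big).
\end{equation}
Finally, let $A_1,A_2,\dots$ be deterministic diagonal matrices with
bounded entries whose joint moments converge. By Voiculescu's theorem
\cite[Section~5.4]{agz2010}, the expected normalised trace of a
polynomial in $G,A_1,A_2,\dots$ converges to its value when $G$ is
free from the $A_i$ and has the semicircle law $\varsigma$ on
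$[-2,2]$.

Let $X=\diag(\cos\theta_j)$ and $Y=\diag(\sin\theta_j)$. Then
$M=XGX+YGY$ is the real part of $\diag(\bar z)G\diag(z)$. Hence
$\|G\|_\op\le3$ implies, for every $\theta$,
\begin{equation}
  \label{eq:basic}
  \|h\|,\ \|\mu\|,\ \|F\|,\ \|M\|_\op\le3,\qquad \tr\Hess^2\le36.
\end{equation}
We also use the unit vectors $e_j=(\cos\theta_j,\sin\theta_j)^T$ and
\begin{equation*}
  Q=\frac1N\sum_je_je_j^T,\qquad m=\frac1N\sum_jz_j^2,\qquad
  \bar\mu=\frac1N\sum_j\mu_j.
\end{equation*}
The eigenvalues of the $2\times2$ matrix $Q$ are $(1\pm|m|)/2$.

Traces concentrate at speed $N^2$, so they can be controlled for all
states at once. This observation is used for spherical models in
\cite{subag2021}.

\begin{lemma}
  \label{lem:free}
  Fix a real polynomial $\psi$. The quantities
  \begin{gather}
    \tr(A_1\psi(G))-\tr A_1\int\psi\,\dd\varsigma,\label{eq:free1}\\
    \tr(\psi(G)A_1GA_2)-\tr A_1\tr A_2\int x\psi(x)\,\varsigma(\dd x),
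    \label{eq:free2}\\
    \tr(A_1GA_2GA_3G)\label{eq:free3}
  \end{gather}
  tend to zero in probability, uniformly over real diagonal matrices
  with $\tr A_1^2\le9$ and $\|A_2\|_\op,\|A_3\|_\op\le1$.
\end{lemma}
\begin{proof}
  Assume first that also $\|A_1\|_\op\le1$. Along any deterministic
  sequence of matrices we can pass to a subsequence with convergent
  joint moments. Freeness then shows that the three expectations tend
  to zero. Hence they do so uniformly in the $A_i$.

  On $\{\|G\|_\op\le3\}$ each quantity is bounded and
  $CN^{-1/2}$-Lipschitz for $|\cdot|_F$. Extend it to all symmetric
  matrices with the same bounds. This changes its expectation by
  $o(1)$, and \eqref{eq:concentration} bounds the probability of a
  deviation $s$ by $2e^{-cs^2N^2}$. An $s$-net for the diagonal entries
  in the maximum norm has at most $(C/s)^{3N}$ points, and passing to
  the net costs $Cs$. A union bound proves the claim in this case.

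  In general, truncate the entries of $A_1$ at $\pm R$. The part
  removed has $\tr|\cdot|\le9/R$, so on $\{\|G\|_\op\le3\}$ it
  contributes at most $C/R$. Let $N\to\infty$ and then $R\to\infty$.
\end{proof}

We also need a bound on the energy that improves on the spectral bound
$\bar\mu\le2+o(1)$. It follows from the usual comparison with a linear
Gaussian process.

\begin{lemma}
  \label{lem:energy}
  For every $s>0$ we have $\sup_\theta\bar\mu\le\sqrt\pi+s$ with high
  probability.
\end{lemma}
\begin{proof}
  Let $E$ be the $N\times2$ matrix with rows $e_j^T$, and let
  $\xi_1,\dots,\xi_N$ be independent standard Gaussian vectors in
  $\R^2$. Consider
  \begin{equation*}
    U_\theta=N\bar\mu=\Tr(GEE^T),\qquad
    V_\theta=2\sum_j\xi_j^TQ^{1/2}e_j.
  \end{equation*}
  For two states put $R=E^TE'/N$ and $S=Q^{1/2}(Q')^{1/2}$. Then
  \begin{align*}
    \E(U_\theta-U_{\theta'})^2&=2N\big(|Q|_F^2+|Q'|_F^2-2|R|_F^2\big),\\
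    \E(V_\theta-V_{\theta'})^2&=4N\big(|Q|_F^2+|Q'|_F^2-2\Tr(R^TS)\big).
  \end{align*}
  Since $|S|_F^2=\Tr(QQ')$, the second line exceeds the first by
  $2N(|Q-Q'|_F^2+2|R-S|_F^2)\ge0$. The Sudakov--Fernique inequality
  \cite[Section~7.2]{vershynin2018} states that then
  $\E\sup U\le\E\sup V$. By the uniform law of large numbers over the
  compact set $\{Q\ge0:\Tr Q=1\}$,
  \begin{equation*}
    \E\sup_\theta\bar\mu
    \le\frac2N\,\E\sup_Q\sum_j|Q^{1/2}\xi_j|
    =2\sup_Q\E|Q^{1/2}\xi_1|+o(1).
  \end{equation*}
  The last expectation is concave in $Q$ and invariant under
  rotations. It is therefore largest at $Q=I/2$, where it equals
  $\sqrt\pi/2$. As $\sup_\theta\bar\mu$ is $1$-Lipschitz in $G$,
  \eqref{eq:concentration} finishes the proof.
\end{proof}

\section{Phase mixing at weak coupling}
\label{sec:weak}

We first treat the uncoupled evolution
$\phi_j(s)=\omega_js+\sqrt{2D}\,W_j(s)$. For a vector $z$ with
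$|z_j|=1$, a test function $f$ and a window length $\ell$, let
\begin{equation*}
  \Phi_z=\frac1\ell\int_0^\ell\frac1N\sum_j
  f\Big(\sum_kG_{jk}z_ke^{i\phi_k(s)}\Big)\dd s.
\end{equation*}

\begin{lemma}
  \label{lem:mixing}
  Suppose that $g$ has no atoms, and let $\epsilon\in(0,1)$. There
  exists $\ell$ such that for each $D\ge0$ and each $1$-Lipschitz
  $f:\C\to[-1,1]$, with high probability,
  \begin{equation*}
    \E_W\sup_z|\Phi_z-\gamma(f)|\le7\epsilon.
  \end{equation*}
\end{lemma}
\begin{proof}
  Put $\beta=\epsilon^2/(4+4\log(7/\epsilon))$ and
  $\hat g(s)=\int e^{is\omega}g(\dd\omega)$. By Wiener's lemma the
  Ces\`aro means of $|\hat g|^2$ tend to zero, so we can choose $\ell$
  with
  \begin{equation*}
    \frac1{\ell^2}\int_0^\ell\!\int_0^\ell|\hat g(n(s-s'))|^2\,\dd s\,\dd s'
    <\beta^2\qquad\text{for $n=1,2$}.
  \end{equation*}
  By the law of large numbers the kernel
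  $N^{-1}\sum_je^{in(\phi_j(s)-\phi_j(s'))}$ converges in mean square
  to $\hat g(n(s-s'))e^{-n^2D|s-s'|}$. With probability tending to one
  it thus defines an operator on $L^2([0,\ell],\dd s/\ell)$ of
  Hilbert--Schmidt norm at most $\beta$. This operator is $KK^*$, where
  $K$ maps $a\in\C^N$ to $N^{-1}\sum_ja_je^{in\phi_j(\cdot)}$. Hence
  \begin{equation}
    \label{eq:bessel}
    \frac1\ell\int_0^\ell\Big|\frac1N\sum_ja_je^{in\phi_j(s)}\Big|^2\dd s
    \le\beta\|a\|^2\qquad\text{for all $a\in\C^N$ and $n=1,2$}.
  \end{equation}
  Fix a path $\phi$ satisfying \eqref{eq:bessel}, and recall that $G$
  is independent of $\phi$.

  For a fixed state, $h_j$ is a centred Gaussian in $\R^2$ with
  covariance $Q+e_je_j^T/N$. This differs from $I/2$ by at most
  $|m|/2+1/N$ in operator norm. Coupling the two Gaussians through the
  square roots of their covariances gives
  $|\E f(h_j)-\gamma(f)|\le|m|+2/N$. We apply this to the states
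  $ze^{i\phi(s)}$ and use \eqref{eq:bessel} with $n=2$ and
  $a_j=z_j^2$. It follows that
  \begin{equation*}
    |\E_G\Phi_z-\gamma(f)|\le\sqrt\beta+2/N\le\epsilon
  \end{equation*}
  for large $N$.

  Next apply \eqref{eq:bessel} with $n=1$ and $a_k=(G-G')_{jk}z_k$ for
  each row $j$. By the Cauchy--Schwarz inequality this shows that
  $\Phi_z$ is $\sqrt\beta$-Lipschitz in $G$. So by
  \eqref{eq:concentration} it deviates from its mean by more than
  $\epsilon$ with probability at most $2e^{-N}(\epsilon/7)^N$.

  The vectors $z$ have an $\epsilon$-net in the maximum norm with at
  most $(7/\epsilon)^N$ points. If $\|G\|_\op\le3$, passing to the net
  changes $\Phi_z$ by at most $3\epsilon$. Therefore
  $\sup_z|\Phi_z-\gamma(f)|\le5\epsilon$ with probability tending to
  one in $(G,\omega,W)$. As the supremum is at most $2$, Markov's
  inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
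  We may assume $\|G\|_\op\le3$. Then $\nu_T$ has second moment at
  most $9$. By the Arzel\`a--Ascoli theorem it suffices to show that
  $\E_W|\nu_T(f)-\gamma(f)|$ is arbitrarily small for finitely many
  functions $f$.

  Fix such an $f$ and take $\ell$ from Lemma~\ref{lem:mixing}. For
  $t\ge0$ let $\phi^t(s)=\omega s+\sqrt{2D}\,(W(t+s)-W(t))$. Given
  $\omega$, this has the same law as $\phi$. By \eqref{eq:basic},
  \begin{equation*}
    \|\theta(t+s)-\theta(t)-\phi^t(s)\|\le3Js.
  \end{equation*}
  Hence the average of $f(h_j)$ over $j$ and over the window
  $[t,t+\ell]$ is within $9J\ell$ of $\Phi_{z(t)}$, computed with
  $\phi^t$. Averaging these windows over $t\in[0,T]$ gives $\nu_T(f)$
  up to an error $2\ell/T$. Thus, for every initial state,
  \begin{equation*}
    \E_W|\nu_T(f)-\gamma(f)|\le7\epsilon+9J\ell+2\ell/T,
  \end{equation*}
  which is as small as we wish.
\end{proof}

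\section{Local fields at approximate minima}
\label{sec:gap}

We test the Hessian against two kinds of matrices. The first shows
that the phases cannot concentrate on one axis. It is adapted from the
analysis of local optima of low-rank semidefinite programs in
\cite{mei2017}. The second then bounds the individual fields.

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
  We work on $\{\|G\|_\op\le3\}$. In this proof $o(1)$ denotes an
  error bounded by $C\sqrt\delta+r_N$, where $C$ is universal and
  $r_N\to0$ in probability, uniformly over the states considered.

  Since $\theta$ is not a $\delta$-saddle, \eqref{eq:basic} and the
  Cauchy--Schwarz inequality show that the negative part of $\Hess$
  has normalised trace at most $\delta+6\sqrt\delta$. Hence
  \begin{equation}
    \label{eq:test}
    \tr(Z^T\Hess Z)\ge-o(1)
  \end{equation}
  for every real matrix $Z$ whose operator norm is bounded by a
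  universal constant. We identify $\mu$ with $\diag(\mu)$.

  \emph{Step 1.} Polynomials are dense in $L^2(\varsigma)$, so we can
  fix a polynomial $p$ with $\int p^2\dd\varsigma=1$ and
  $\int xp^2\dd\varsigma\ge1.999$. Add the inequalities
  \eqref{eq:test} for $Z=Xp(G)$ and $Z=Yp(G)$. As $X^2+Y^2=I$, this
  gives
  \begin{equation*}
    \tr(\mu\,p^2(G))\ge
    \tr\big(p^2(G)\,[X^2GX^2+2XYGXY+Y^2GY^2]\big)-o(1).
  \end{equation*}
  By \eqref{eq:free1} and \eqref{eq:free2} we obtain
  \begin{equation*}
    \bar\mu\ge1.999\,\Tr Q^2-o(1)=1.999\,\frac{1+|m|^2}{2}-o(1).
  \end{equation*}
  Lemma~\ref{lem:energy} now yields $|m|^2\le0.7734+o(1)$. So for
  small $\delta$, with high probability, $|m|\le0.8796$ and
  \begin{equation}
    \label{eq:isotropy}
    q_j:=e_j^TQe_j\ge\frac{1-|m|}{2}\ge0.0602\qquad\text{for all $j$}.
  \end{equation}

  \emph{Step 2.} Let $\mathcal I=\{j:\mu_j\le0.03\}$, and let $\Pi$ be
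  the coordinate projection onto $\mathcal I$. For $Z=(I+M/2)\Pi$,
  \begin{equation*}
    \tr(Z^T\Hess Z)=\tr\Big(\Pi\Big[\mu+\tfrac12(M\mu+\mu M)
    +\tfrac14M\mu M-M-M^2-\tfrac14M^3\Big]\Big).
  \end{equation*}
  Insert $M=XGX+YGY$. The terms of odd degree in $M$ are $o(1)$ by
  \eqref{eq:free1} and \eqref{eq:free3}. For $A=I$ and $A=\mu$,
  \eqref{eq:free2} with $\psi(x)=x$ gives
  \begin{equation*}
    \tr(\Pi MAM)=\frac1N\sum_{j\in\mathcal I}\
    \frac1N\sum_kA_{kk}\cos^2(\theta_k-\theta_j)+o(1).
  \end{equation*}
  For $A=I$ the inner average is $q_j$. To treat $A=\mu$, fix $j$ and
  put $x_k=\cos(\theta_k-\theta_j)$. Then $\|x\|^2=q_j$ and
  \begin{equation*}
    (Gx)_k=\Re(\bar z_jh_k)=\mu_kx_k-F_k\sin(\theta_k-\theta_j).
  \end{equation*}
  Therefore
  \begin{equation*}
    \frac1N\sum_k\mu_kx_k^2\le\|G\|_\op\,q_j+\|F\|_1\le2q_j+o(1).
  \end{equation*}
  Together with \eqref{eq:test} and \eqref{eq:isotropy} this shows
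  \begin{equation*}
    -o(1)\le\frac1N\sum_{j\in\mathcal I}\Big(\mu_j-\frac{q_j}{2}\Big)
    \le-10^{-4}\,\frac{|\mathcal I|}{N}.
  \end{equation*}
  Hence $|\mathcal I|\le\epsilon N$ with high probability if $\delta$
  is small enough.
\end{proof}

\section{Escape from saddles}
\label{sec:escape}

In this section we assume the hypotheses of
Proposition~\ref{prop:escape}. A superscript $0$ refers to the initial
state, and we write $u=u(0)$. The letter $C$ denotes universal
constants, while $C_\delta$ may depend on $\delta$. We decrease
$\sigma_0$ whenever needed, so that $\tau$ is large in terms of
$\delta$. Set
\begin{equation*}
  \zeta=e^{-\delta\tau}=\sigma^2.
\end{equation*}
The noise in \eqref{eq:rescaled} is additive, so each continuous path
$W$ determines a solution. We call the solution \emph{trapped} if
$\|u\|\le\tau^{-7}$.

For a trapped solution put
$v_j^2=\int_0^\tau|h_j(t)-h_j^0|^2\dd t$, so that
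$\|v\|^2\le9\tau\|u\|^2\le9\tau^{-13}$. We call the oscillator $j$
\emph{regular} if
\begin{equation}
  \label{eq:regular}
  u_j\le\tau^{-5},\qquad v_j\le\tau^{-3},\qquad|h_j^0|\le\tau^2.
\end{equation}
Let $\mathcal R$ be the set of regular oscillators and $\mathcal B$
its complement. The \emph{pattern} of the solution is the vector $n$
with
\begin{equation*}
  n_j=0\ \text{ on $\mathcal R$},\qquad
  n_j=\lceil\tau^3+\tau|h_j^0|+\tau v_j^2\rceil\ \text{ on $\mathcal B$}.
\end{equation*}
The pattern determines $\mathcal B$. Chebyshev's inequality gives
$|\mathcal B|\le19\tau^{-4}N$, and therefore
\begin{equation}
  \label{eq:samples}
  \frac1N\sum_jn_j\le2\tau^3\frac{|\mathcal B|}{N}
  +3\tau\sqrt{\frac{|\mathcal B|}{N}}+\tau\|v\|^2
  \le\frac C\tau\le\frac{\delta}{16}.
\end{equation}
In particular there are at most $\binom{2N}{N}\le4^N$ possible
patterns.

Divide the unit circle into at most $7/\zeta$ arcs of length at most
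$\zeta$. The \emph{record} of a trapped solution lists the arcs that
contain $z_j(k\tau/n_j)$, for $j\in\mathcal B$ and $0\le k<n_j$. For a
given pattern there are at most $(7/\zeta)^{\delta N/16}$ records.

Now fix a possible pattern. Let $A$ be the principal submatrix of
$\Hess^0$ on $\mathcal R$. Let $V\subset\R^{\mathcal R}\subset\R^N$ be
its spectral subspace for the interval $[-12/\sqrt\delta,-\delta]$. By
interlacing, $A$ has at least $\delta N-|\mathcal B|$ eigenvalues in
$(-\infty,-\delta]$. By \eqref{eq:basic}, at most $\delta N/4$ of them
lie below $-12/\sqrt\delta$. Hence
\begin{equation}
  \label{eq:dimension}
  \dim V\ge\delta N/2.
\end{equation}

The next lemma says that a record almost determines the noise in the
directions of $V$.

\begin{lemma}
  \label{lem:squeeze}
  Let $\theta,\theta'$ be trapped solutions from the same initial
  state, with the fixed pattern and with the same record. Suppose that
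  their driving paths satisfy $W(t)-W'(t)=\min(t,1)\,\varphi$ with
  $\varphi\in V$. Then $\|\varphi\|\le C_\delta\tau\sigma$.
\end{lemma}
\begin{proof}
  Put $\Delta=\theta-\theta'$ and $w=z-z'$, with phases lifted to
  $\R$. The frequencies cancel in the difference, and
  \begin{equation}
    \label{eq:difference}
    \dot\Delta_j=\Im(\bar w_jh_j)+\Im\big(\bar z_j'(Gw)_j\big)
    +\sigma\varphi_j\one_{[0,1]}(t).
  \end{equation}

  \emph{Regular oscillators.} For $j\in\mathcal R$ both phases stay
  within $2\tau^{-5}$ of $\theta_j^0$. We write
  $w_j=i\tilde z_j\Delta_j$ with
  $\tilde z_j=\int_0^1e^{i(\theta_j'+s\Delta_j)}\dd s$, so that
  $|\tilde z_j-z_j^0|\le2\tau^{-5}$. The first term in
  \eqref{eq:difference} equals $-a_j\Delta_j$ with
  $a_j=\Re(\overline{\tilde z_j}h_j)$. By \eqref{eq:regular}, the
  function $\Lambda_j(t)=\int_0^t(a_j-\mu_j^0)\,\dd s$ satisfies
  \begin{equation*}
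    |\Lambda_j|\le\sqrt\tau\,v_j+2\tau^{-4}|h_j^0|\le3\tau^{-2}
    \qquad\text{on $[0,\tau]$}.
  \end{equation*}
  Define $x_j=e^{\Lambda_j}\Delta_j$ for $j\in\mathcal R$. Then
  \begin{equation*}
    \dot x_j=-\mu_j^0x_j+e^{\Lambda_j}\Big[\Im\big(\bar z_j'(Gw)_j\big)
    +\sigma\varphi_j\one_{[0,1]}\Big].
  \end{equation*}
  On $\mathcal R$ we have $|w_j-iz_j^0x_j|\le C\tau^{-2}|x_j|$ and
  $|e^{\Lambda_j}z_j'-z_j^0|\le C\tau^{-2}$. Since $\|G\|_\op\le3$, it
  follows that
  \begin{equation}
    \label{eq:linearised}
    \dot x=-Ax+\sigma\varphi\one_{[0,1]}+r,\qquad x(0)=0,
  \end{equation}
  with a remainder satisfying
  \begin{equation}
    \label{eq:remainder}
    \|r\|\le C\tau^{-2}\big(\|x\|+\sigma\|\varphi\|\big)
    +C\|\one_{\mathcal B}w\|.
  \end{equation}
  Also $\|x\|\le1$ and $\|w\|\le2\|x\|+\|\one_{\mathcal B}w\|$ on
  $[0,\tau]$.

  \emph{Irregular oscillators.} For $j\in\mathcal B$ we have
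  $\varphi_j=0$. As $|w_j|=2|\sin(\Delta_j/2)|$, equation
  \eqref{eq:difference} gives
  \begin{equation*}
    \frac{\dd}{\dd t}|w_j|\le|h_j||w_j|+|(Gw)_j|
  \end{equation*}
  almost everywhere. The records agree, so $|w_j|\le\zeta$ at the
  sampling times $k\tau/n_j$. Each sampling interval has length
  $\tau/n_j\le\tau^{-2}$, and the integral of $|h_j|$ over it is at
  most
  \begin{equation*}
    \frac{\tau}{n_j}|h_j^0|+\sqrt{\frac{\tau}{n_j}}\,v_j\le2.
  \end{equation*}
  Gronwall's inequality from the last sampling time, followed by
  Minkowski's inequality in $j$, yields
  \begin{equation}
    \label{eq:irregular}
    \|\one_{\mathcal B}w(t)\|\le C\zeta
    +C\int_{\max(0,t-\tau^{-2})}^t\|w(s)\|\,\dd s.
  \end{equation}

  \emph{Conclusion.} Introduce
  \begin{equation*}
    y(t)=e^{-\delta t}x(t),\qquad K=\sup_{[0,\tau]}\|y\|,\qquad
    \mathcal E=\int_0^\tau e^{-\delta t}\|r(t)\|\,\dd t.
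  \end{equation*}
  Multiply \eqref{eq:irregular} by $e^{-\delta t}$, take the supremum
  and absorb the term containing $\one_{\mathcal B}w$. This gives
  $e^{-\delta t}\|\one_{\mathcal B}w(t)\|\le C\zeta+C\tau^{-2}K$. By
  \eqref{eq:remainder},
  \begin{equation}
    \label{eq:error}
    \mathcal E\le C\tau^{-1}\big(K+\sigma\|\varphi\|\big)+C\tau\zeta.
  \end{equation}

  Let $P$ be the spectral projection of $A$ for $(-\infty,-\delta]$,
  so that $P\varphi=\varphi$. We solve \eqref{eq:linearised} forwards
  from time $0$ on the range of $I-P$, and backwards from time $\tau$
  on the range of $P$:
  \begin{align*}
    (I-P)y(t)&=\int_0^te^{-(t-s)(A+\delta)}(I-P)\,e^{-\delta s}r(s)\,\dd s,\\
    Py(t)&=e^{(\tau-t)(A+\delta)}Py(\tau)
    -\int_t^\tau e^{(s-t)(A+\delta)}P\,e^{-\delta s}
    \big[\sigma\varphi\one_{[0,1]}(s)+r(s)\big]\dd s.
  \end{align*}
  The matrix exponentials are contractions on the respective ranges,
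  and $\|y(\tau)\|\le\zeta$. Hence
  $K\le\zeta+\sigma\|\varphi\|+2\mathcal E$. For large $\tau$,
  \eqref{eq:error} then gives
  \begin{equation*}
    \mathcal E\le C\tau^{-1}\sigma\|\varphi\|+C\tau\zeta.
  \end{equation*}
  Finally take $t=0$ in the formula for $Py$. As $y(0)=0$ and
  $A\ge-12/\sqrt\delta$ on $V$,
  \begin{equation*}
    e^{-12/\sqrt\delta}\,\sigma\|\varphi\|
    \le\sigma\Big\|\int_0^1e^{sA}\varphi\,\dd s\Big\|
    \le\zeta+\mathcal E
    \le C\tau^{-1}\sigma\|\varphi\|+C\tau\zeta.
  \end{equation*}
  For $\tau$ large in terms of $\delta$ the first term on the right is
  absorbed. Since $\zeta=\sigma^2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:escape}]
  Fix a pattern and a record. The pattern determines the non-random
  subspace $V$. Let $\xi$ be the orthogonal projection of $W(1)$ onto
  $V$. It is a standard Gaussian vector in $V$, and it is independent
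  of the process $\tilde W(t)=W(t)-\min(t,1)\,\xi$.

  Condition on $\tilde W$. By Lemma~\ref{lem:squeeze}, the values of
  $\xi$ that produce a trapped solution with this pattern and record
  lie in a ball of Euclidean radius $C_\delta\tau\sigma\sqrt N$. In
  dimension $d$, a ball of radius $R$ has standard Gaussian measure at
  most $(eR^2/d)^{d/2}$. By \eqref{eq:dimension} the conditional
  probability is thus at most $(C_\delta\tau\sigma)^{\delta N/2}$,
  once $\sigma$ is so small that the base is less than one. Summing
  over all patterns and records gives
  \begin{equation*}
    \Prob_W(\text{trapped})
    \le4^N\Big(\frac7{\sigma^2}\Big)^{\delta N/16}
    (C_\delta\tau\sigma)^{\delta N/2}
    \le\big(C_\delta\,\tau^{\delta/2}\sigma^{3\delta/8}\big)^N.
  \end{equation*}
  As $\tau$ is logarithmic in $1/\sigma$, this is at most $e^{-N}$ for
  small $\sigma$.
\end{proof}

\section{Formation of the crater}
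\label{sec:crater}

The last ingredient is that the rescaled dynamics is slow on average.
To allow heavy tails we use only the energy of the oscillators with
$|\omega_j|\le J$. Let
\begin{equation*}
  \rho^2=\frac1N\sum_j\min(\omega_j^2/J^2,1).
\end{equation*}

\begin{lemma}
  \label{lem:slow}
  Suppose $\|G\|_\op\le3$ and $1\le\tau\le L$, and put
  $\eta^2=\rho^2+\sigma^2+1/L$. Every solution of \eqref{eq:rescaled}
  satisfies
  \begin{equation*}
    \frac1L\int_0^L\E_W\|F(t)\|_1^2\,\dd t\le C\eta^2,\qquad
    \frac1L\int_0^L\E_W\|u(t)\|^2\,\dd t\le C\tau^2\eta^2
  \end{equation*}
  with a universal constant $C$.
\end{lemma}
\begin{proof}
  Let $\mathcal S=\{j:|\omega_j|\le J\}$. Its complement has at most
  $\rho^2N$ elements, and $\|\one_{\mathcal S}\omega/J\|\le\rho$.
  Define $H_{\mathcal S}$ like $H$, but with the sum restricted to
  $j,k\in\mathcal S$, and let $F_{\mathcal S}=-\nabla H_{\mathcal S}$.
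  Then $|H_{\mathcal S}|\le3N/2$, the Laplacian of $H_{\mathcal S}$ is
  at most $6N$ in modulus, and
  \begin{equation*}
    \|\one_{\mathcal S}F-F_{\mathcal S}\|
    \le\|G\one_{\mathcal S^c}z\|\le3\rho.
  \end{equation*}
  It\^o's formula gives
  \begin{equation*}
    \frac{\dd}{\dd t}\E_W\frac{H_{\mathcal S}}{N}
    \le\E_W\big[-\|F_{\mathcal S}\|^2+4\rho\|F_{\mathcal S}\|\big]+3\sigma^2
    \le-\frac12\E_W\|F_{\mathcal S}\|^2+8\rho^2+3\sigma^2.
  \end{equation*}
  Integrating over $[0,2L]$ we find
  \begin{equation}
    \label{eq:dissipation}
    \frac1L\int_0^{2L}\E_W\|\one_{\mathcal S}F\|^2\,\dd t\le C\eta^2.
  \end{equation}
  The first claim follows because
  $\|F\|_1\le\|\one_{\mathcal S}F\|+3\rho$.

  For the second claim use $u_j\le2$ outside $\mathcal S$. On
  $\mathcal S$ use
  \begin{equation*}
    u_j(t)\le\frac{\tau|\omega_j|}{J}+\int_t^{t+\tau}|F_j|\,\dd s
    +\sigma\sup_{s\le\tau}|W_j(t+s)-W_j(t)|.
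  \end{equation*}
  By the Cauchy--Schwarz and Doob inequalities,
  \begin{equation*}
    \E_W\|u(t)\|^2\le C\tau^2\rho^2+C\tau\sigma^2
    +C\tau\int_t^{t+\tau}\E_W\|\one_{\mathcal S}F\|^2\,\dd s.
  \end{equation*}
  Average over $t\in[0,L]$ and apply \eqref{eq:dissipation}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
  Take $\delta$ from Proposition~\ref{prop:gap}, applied with
  $\epsilon/4$. With high probability the conclusion of that
  proposition holds, $\|G\|_\op\le3$, and
  $N^{-1}\sum_j|\omega_j|^\alpha\le C_g$ for a constant $C_g$
  depending only on $g$. We work on this event, which does not depend
  on $J$ or $D$. On it $\rho^2\le C_gJ^{-\alpha}$.

  Pass to the rescaled equation \eqref{eq:rescaled}, where the time
  horizon is $L=JT\ge J$. Let $\tau=\delta^{-1}\log(1/\sigma^2)$. By
  \eqref{eq:range},
  \begin{equation*}
    \sigma^2\le2/J_+,\qquad
    \tau\le\delta^{-1}\big(\log J+J^{\alpha/20}\big).
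  \end{equation*}
  For large $J_+$ we therefore have $\sigma\le\sigma_0$ and
  $1\le\tau\le L$. Moreover
  \begin{equation}
    \label{eq:small}
    \tau^{16}\eta^2\le\tau^{16}\sigma^2+(C_g+1)\,\tau^{16}J^{-\alpha}
    \longrightarrow0\qquad\text{as $J_+\to\infty$},
  \end{equation}
  uniformly over the range \eqref{eq:range}.

  By the Markov property, Proposition~\ref{prop:escape} and
  Chebyshev's inequality,
  \begin{equation*}
    \Prob_W(\theta(t)\text{ is a $\delta$-saddle})
    \le e^{-N}+\tau^{14}\,\E_W\|u(t)\|^2.
  \end{equation*}
  Since $\mu_j\le|h_j|$, Proposition~\ref{prop:gap} bounds the fraction
  of oscillators with $|h_j(t)|\le0.03$ by
  \begin{equation*}
    \frac\epsilon4+\one\{\|F(t)\|_1>\delta\}
    +\one\{\theta(t)\text{ is a $\delta$-saddle}\}.
  \end{equation*}
  Take expectations, average over $t\in[0,L]$ and use
  Lemma~\ref{lem:slow}. This gives
  \begin{equation*}
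    \E_W\,\nu_T(\{|h|\le0.03\})
    \le\frac\epsilon4+C\delta^{-2}\eta^2+e^{-N}+C\tau^{16}\eta^2.
  \end{equation*}
  By \eqref{eq:small} the right-hand side is at most $\epsilon$ when
  $J_+$ and $N$ are large.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:volcano}]
  The histogram of $\gamma$ is strictly decreasing in $k$. If a
  sequence of probability measures converges weakly to $\gamma$, then
  each bin height converges, and by tightness the convergence is
  uniform in $k$. So $p_0>p_k$ for all $k\ge1$ whenever
  $d(\nu_T,\gamma)$ is small enough in terms of $b$. The first claim
  follows from Theorem~\ref{thm:weak} and Markov's inequality.

  By \eqref{eq:basic} we have $\nu_T(\{|h|<5\})\ge16/25$. The bins
  meeting this disc have total area less than $36\pi$, so
  $\max_kp_k\ge1/200$. On the other hand,
  $p_0\le\nu_T(\{|h|\le0.03\})/(\pi b^2)$. Apply
  Theorem~\ref{thm:strong} with $\pi b^2\epsilon^2/200$ in place of
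  $\epsilon$ and take $C=J_+$. The assumptions on $J$ and $D$ imply
  \eqref{eq:range}, and Markov's inequality gives the second claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{agz2010}
G.~W. Anderson, A.~Guionnet, and O.~Zeitouni.
\newblock {\em An Introduction to Random Matrices}.
\newblock Cambridge University Press, 2010.

\bibitem{bray1981}
A.~J. Bray and M.~A. Moore.
\newblock Metastable states, internal field distributions and magnetic
excitations in spin glasses.
\newblock {\em J. Phys. C}, 14:2629, 1981.

\bibitem{daido1992}
H.~Daido.
\newblock Quasientrainment and slow relaxation in a population of
oscillators with random and frustrated interactions.
\newblock {\em Phys. Rev. Lett.}, 68:1073, 1992.

\bibitem{daido2000}
H.~Daido.
\newblock Algebraic relaxation of an order parameter in randomly
coupled limit-cycle oscillators.
\newblock {\em Phys. Rev. E}, 61:2145, 2000.

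\bibitem{foias1984}
C.~Foias and R.~Temam.
\newblock Determination of the solutions of the Navier--Stokes
equations by a set of nodal values.
\newblock {\em Math. Comp.}, 43:117--133, 1984.

\bibitem{ikeda2026}
H.~Ikeda.
\newblock Solvable model of noisy coupled oscillators with fully random
interactions.
\newblock arXiv:2604.04404, 2026.

\bibitem{jin2017}
C.~Jin, R.~Ge, P.~Netrapalli, S.~M. Kakade, and M.~I. Jordan.
\newblock How to escape saddle points efficiently.
\newblock In {\em Proceedings of the 34th International Conference on
Machine Learning}, 2017.

\bibitem{leon2025}
I.~Le\'on and D.~Paz\'o.
\newblock Dynamics and chaotic properties of the fully disordered
Kuramoto model.
\newblock arXiv:2507.05168, 2025.

\bibitem{mei2017}
S.~Mei, T.~Misiakiewicz, A.~Montanari, and R.~I. Oliveira.
\newblock Solving SDPs for synchronization and MaxCut problems via the
Grothendieck inequality.
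\newblock In {\em Proceedings of the 2017 Conference on Learning
Theory}, 2017.

\bibitem{ottino2018}
B.~Ottino-L\"offler and S.~H. Strogatz.
\newblock Volcano transition in a solvable model of frustrated
oscillators.
\newblock {\em Phys. Rev. Lett.}, 120:264102, 2018.

\bibitem{pazo2023}
D.~Paz\'o and R.~Gallego.
\newblock Volcano transition in populations of phase oscillators with
random nonreciprocal interactions.
\newblock {\em Phys. Rev. E}, 108:014202, 2023.

\bibitem{pruser2024b}
A.~Pr\"user and A.~Engel.
\newblock Role of coupling asymmetry in the fully disordered Kuramoto
model.
\newblock arXiv:2408.12988, 2024.

\bibitem{pruser2024}
A.~Pr\"user, S.~Rosmej, and A.~Engel.
\newblock Nature of the volcano transition in the fully disordered
Kuramoto model.
\newblock {\em Phys. Rev. Lett.}, 132:187201, 2024.

\bibitem{sellke2024}
M.~Sellke.
\newblock The threshold energy of low temperature Langevin dynamics for
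pure spherical spin glasses.
\newblock arXiv:2305.07956, 2023.

\bibitem{stiller1998}
J.~C. Stiller and G.~Radons.
\newblock Dynamics of nonlinear oscillators with random interactions.
\newblock {\em Phys. Rev. E}, 58:1789, 1998.

\bibitem{subag2021}
E.~Subag.
\newblock Following the ground states of full-RSB spherical spin
glasses.
\newblock {\em Comm. Pure Appl. Math.}, 74:1021--1044, 2021.

\bibitem{vershynin2018}
R.~Vershynin.
\newblock {\em High-Dimensional Probability}.
\newblock Cambridge University Press, 2018.

\end{thebibliography}
\end{document}
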